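\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newcommand{\sat}{\models}
\newcommand{\rimp}{\Rightarrow}
\renewcommand{\phi}{\varphi}
\newcommand{\mi}[1]{\mathit{#1}}
\newcommand{\AX}{\mathrm{AX}}
\newcommand{\Ver}{\mi{Ver}}
\newcommand{\DC}{\mi{DC}}
\newcommand{\KC}{\mi{KC}}
\newcommand{\KL}{\mi{KL}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\LK}{\mathcal{L}^K}
\newcommand{\LKQU}{\mathcal{L}^{K,\mi{QU}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Awareness and Impossible Worlds:\\ A Short Completeness Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Halpern and Pucella's completeness theorem
for awareness structures and impossible-worlds structures. The S5 case
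takes one truth assignment and one induction, and each KD45 case
follows from it by adding one world. The part of the theorem about
KD45 impossible-worlds structures is false as originally stated; we
give a counterexample and prove that part with a corrected side
condition. The other parts are proved unchanged. We then correct and
prove the probabilistic versions of the theorem.
\end{abstract}

\section{Introduction}

If knowledge is truth in every world that an agent considers possible,
then the agent is \emph{logically omniscient}: her knowledge is closed
under logical consequence. Two familiar remedies are
\begin{itemize}
\item \emph{awareness} \citep{FH}, which lets her know only formulas
on a given list; and
\item \emph{impossible worlds} \citep{Rant}, which lets her entertain
worlds where the laws of logic fail.
\end{itemize}
In their unrestricted forms, either remedy can represent any state of
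knowledge \citep{Wansing,FHMV}. \citet{HP} (HP from now on) showed
that constraints appear once the agent must entertain a logically
possible world. Their central result, Theorem~3.5, axiomatizes these
constraints for (a) KD45 awareness structures, (b) KD45
impossible-worlds structures, and (c) S5 structures of both
kinds.\footnote{All theorem numbers and corrections refer to the 2007
arXiv version of HP. We have not compared it with the 2011 journal
version.}

HP's proof, the only one we know of, first characterizes states of
knowledge by means of downward-closed and k-compatible sets of
formulas. It then treats the three parts separately. Altogether it
uses five maximal consistent sets and six inductions on formulas. We
show that (a) and (b) can be reduced to (c), and that (c) needs only a
truth table. The resulting proof has one induction on formulas. It
uses no characterization theorem, no maximal consistent sets, and no
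compactness.

Part (b) cannot be proved as stated, since HP's axioms do not yield
the valid formula $K\neg Kp \rimp \neg Kp$. The reduction shows what
the axiom has to be: a $K$ must be put in front of each premise in its
side condition. We prove (b) with this change.

The ingredients of the proof are not new. Treating $K\psi$ as a
propositional atom is how HP prove their Theorem~3.2, and it underlies
the basic models of justification logic \citep{Art}. Our argument for
(c) is a finite form of HP's and uses their one-world structures; the
same truth condition appears in \citet{Mkr}. The picture of a KD45
structure as an S5 structure seen from one outside world is standard
\citep{FHMV}, and HP's structures have this shape. Our contribution is
the reduction, together with the counterexamples and corrected axioms.

\section{The Two Approaches: A Review}

The language $\LK$ is built from a nonempty set $\Phi$ of primitive
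propositions using $\neg$, $\land$, and $K$. Every structure has a
nonempty set $W$ of possible worlds, a set $W'$ of worlds that the
agent entertains, and a truth assignment $\pi(w)$ to $\Phi$ for each
$w \in W$. At worlds of $W$, primitive propositions are evaluated by
$\pi$, and $\neg$ and $\land$ are classical. A structure is
\emph{KD45} if $W \cap W' \ne \varnothing$ and \emph{S5} if
$W \subseteq W'$. Validity and satisfiability refer to worlds of $W$
only.

\subsection{Awareness}

In an \emph{awareness structure} $M=(W,W',\pi,\cA)$, we have
$W' \subseteq W$, and $\cA(w)$ is a set of formulas for each
$w \in W$. We put
\[
(M,w) \sat K\phi \quad\text{iff}\quad \phi \in \cA(w)
\text{ and } (M,w') \sat \phi \text{ for all } w' \in W'.
\]

\subsection{Impossible Worlds}

In an \emph{impossible-worlds structure} $M=(W,W',\pi,\cC)$, the
formulas true at a world $i \in W'-W$ are the members of an arbitrary
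set $\cC(i)$. For $w \in W$, we put
\[
(M,w) \sat K\phi \quad\text{iff}\quad
(M,w') \sat \phi \text{ for all } w' \in W'.
\]
Here $K\phi$ has the same truth value at all worlds of $W$.

\subsection{The Axioms}

An \emph{atom} is a primitive proposition or a formula $K\psi$, and a
\emph{literal} is an atom or a negated atom. An \emph{assignment}
gives arbitrary truth values to the atoms and evaluates other formulas
by truth tables. A \emph{tautology} is a formula that every assignment
satisfies. Each system below contains all tautologies ($\mi{Prop}$)
and is closed under modus ponens ($\mi{MP}$). For an axiom $X$, let
$\AX_X = \{\mi{Prop},\mi{MP},X\}$. HP's axioms are the following.
\begin{equation}\tag{$\Ver$}
K\phi \rimp \phi.
\end{equation}
\begin{equation}\tag{$\DC$}
\neg(K\phi_1 \land \dots \land K\phi_n)
\quad\text{if } \AX_\Ver \vdash \neg(\phi_1 \land \dots \land \phi_n).
\end{equation}
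\begin{equation}\tag{$\KC$}
\begin{aligned}
&(K\phi_1 \land \dots \land K\phi_n) \rimp
 (K\psi_1 \lor \dots \lor K\psi_m)\\
&\quad\text{if } \AX_\Ver \vdash (\phi_1 \land \dots \land \phi_n)
 \rimp (K\psi_1 \lor \dots \lor K\psi_m).
\end{aligned}
\end{equation}
Empty conjunctions are true and empty disjunctions are false. A
formula is \emph{consistent} in a system if its negation is not
provable there. Thus a system is complete if every consistent formula
is satisfiable.

\section{Expressive Power}\label{sec:main}

HP's part (b) asserts that $\AX_\KC$ is sound and complete for KD45
impossible-worlds structures. We first show that completeness fails.

\begin{proposition}\label{prop:counter}
The formula $K\neg Kp \rimp \neg Kp$ is valid in KD45
impossible-worlds structures, but is not provable in $\AX_\KC$.
\end{proposition}

\begin{proof}
If $K\neg Kp$ holds at a world of $W$, then $\neg Kp$ holds at a world
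of $W \cap W'$, and hence throughout $W$. This proves validity.

Let $v$ be the assignment whose only true atoms are $Kp$ and
$K\neg Kp$, and let $v'$ be the assignment whose only true atom is
$p$. Then $v'$ satisfies every instance of $\Ver$, and so every
theorem of $\AX_\Ver$. Suppose that $v$ falsifies an instance of
$\KC$. Each $\phi_i$ in this instance must be $p$ or $\neg Kp$. So
$v'$ satisfies every $\phi_i$ and no $K\psi_j$, contrary to the side
condition. Hence $v$ satisfies every theorem of $\AX_\KC$. But $v$
falsifies $K\neg Kp \rimp \neg Kp$.
\end{proof}

The error enters through HP's Theorem~3.4, whose impossible-worlds
part fails for $F=F'=\{p,\neg Kp\}$. We correct the axiom as follows.
\begin{equation}\tag{$\KC^*$}
\begin{aligned}
&(K\phi_1 \land \dots \land K\phi_n) \rimp
 (K\psi_1 \lor \dots \lor K\psi_m)\\
&\quad\text{if } \AX_\Ver \vdash (K\phi_1 \land \dots \land K\phi_n)
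 \rimp (K\psi_1 \lor \dots \lor K\psi_m).
\end{aligned}
\end{equation}
By $\Ver$, every instance of $\KC$ is an instance of $\KC^*$. So the
next theorem includes the soundness half of HP's part (b). Parts (a)
and (c) are exactly theirs.

\begin{theorem}\label{thm:main}
For the language $\LK$,
\begin{itemize}
\item[(a)] $\AX_\DC$ is sound and complete for KD45 awareness
structures;
\item[(b)] $\AX_{\KC^*}$ is sound and complete for KD45
impossible-worlds structures;
\item[(c)] $\AX_\Ver$ is sound and complete for S5 awareness
structures, and also for S5 impossible-worlds structures.
\end{itemize}
\end{theorem}

\begin{proof}
We begin with soundness. In either kind of structure, a world
$u \in W \cap W'$ satisfies $\Ver$, and therefore every theorem of
$\AX_\Ver$. In an S5 structure this covers all of $W$. In a KD45
structure, fix one such $u$. If $K\phi_1, \dots, K\phi_n$ hold at some
world of $W$, then $\phi_1, \dots, \phi_n$ hold at $u$, so $\DC$ is
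sound. An instance of $\KC^*$ holds at $u$, and in an
impossible-worlds structure its truth value is constant on $W$. So
$\KC^*$ is sound.

For completeness in (c), let $\phi$ be $\AX_\Ver$-consistent, and let
$S$ be the set of $\psi$ such that $K\psi$ is a subformula of $\phi$.
Some assignment $v$ satisfies
\[
\phi \land \bigwedge_{\psi \in S} (K\psi \rimp \psi),
\]
since otherwise $\mi{Prop}$, $\Ver$, and $\mi{MP}$ would prove
$\neg\phi$. Let $F = \{\psi \in S \mid v \text{ satisfies } K\psi\}$,
let $\pi(u)$ agree with $v$ on $\Phi$, and let $M$ be either of the S5
structures
\[
(\{u\},\{u\},\pi,\cA) \text{ with } \cA(u)=F,
\qquad
(\{u\},\{u,i\},\pi,\cC) \text{ with } \cC(i)=F.
\]
In both, $(M,u) \sat K\psi$ iff $\psi \in F$ and $(M,u) \sat \psi$. By
induction, $u$ and $v$ agree on all subformulas of $\phi$. Indeed,
primitive propositions and Boolean connectives are immediate, and for
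$\psi \in S$,
\[
(M,u) \sat K\psi
\quad\text{iff}\quad v \text{ satisfies } K\psi \land \psi
\quad\text{iff}\quad v \text{ satisfies } K\psi,
\]
first by the induction hypothesis and then by the choice of $v$. Thus
$(M,u) \sat \phi$.

For (a) and (b), let $\phi$ be consistent in the system concerned.
Put $\phi$ in disjunctive normal form over its atoms. Some disjunct is
consistent. Write it as $\alpha \land \kappa$, where $\alpha$ collects
the literals over $\Phi$ and
\[
\kappa = K\phi_1 \land \dots \land K\phi_n \land
\neg K\psi_1 \land \dots \land \neg K\psi_m .
\]
By consistency, $\alpha$ is satisfiable and no $\psi_j$ is a $\phi_k$.
Let $\sigma$ be $\phi_1 \land \dots \land \phi_n$ in case (a), and
$\kappa$ in case (b). If $\AX_\Ver$ proved $\neg\sigma$, then $\DC$ or
$\KC^*$, respectively, would yield $\neg\kappa$. So $\sigma$ is
$\AX_\Ver$-consistent, and the construction for (c) gives a structure
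of the required kind with $\sigma$ true at $u$.

Add to $W$, but not to $W'$, a new world $w$ where $\alpha$ is true.
In case (a), let $\cA(w)=\{\phi_1,\dots,\phi_n\}$. The result is a
KD45 structure. Truth at $u$ is unchanged, because evaluating a
formula at $u$ involves only worlds of $W'$. In case (a), $W'=\{u\}$
and every $\phi_k$ holds at $u$, so the formulas known at $w$ are
exactly $\phi_1,\dots,\phi_n$. In case (b), $\kappa$ has the same
truth value at $w$ as at $u$. Either way, $w$ satisfies
$\alpha \land \kappa$, and hence $\phi$.
\end{proof}

HP's conclusion that the two approaches differ in expressive power
survives the correction. Since $\DC$ is $\KC$ with $m=0$,
Proposition~\ref{prop:counter} and part (a) show that
$Kp \land K\neg Kp$ is satisfiable in a KD45 awareness structure,
though in no KD45 impossible-worlds structure. We also recover their
complexity result.

\begin{corollary}
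Satisfiability for $\LK$ is NP-complete over each of the four classes
of structures in Theorem~\ref{thm:main}.
\end{corollary}

\begin{proof}
Hardness is inherited from propositional logic. A satisfiable $\phi$
is consistent, so the proof above gives it a structure with at most
three worlds, in which $\cA$ or $\cC$ lists only subformulas of
$\phi$. Such a structure can be guessed and checked in polynomial
time.
\end{proof}

\section{Adding Probability}

The proof of the main theorem is complete. We now turn to HP's
probabilistic versions of it, their Theorems~4.1 and~4.2, which also
need correction.

Following \citet{FHM}, the language $\LKQU$ has \emph{likelihood
formulas} $a_1\ell(\alpha_1)+\dots+a_k\ell(\alpha_k) \ge c$, where the
coefficients and $c$ are integers and the $\alpha_j$ are
propositional. We count these as further atoms. A \emph{probabilistic}
structure carries a distribution on $W'$, which may give some worlds
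probability $0$. At worlds of $W$, the term $\ell(\alpha)$ denotes the
probability of the set of worlds in $W'$ where $\alpha$ is
true.\footnote{This follows HP's discussion of impossible worlds.
Their formal definition counts only worlds of $W \cap W'$. On that
reading, their axiom $\KL$ is unsound whenever all the probability can
lie on impossible worlds.} At impossible worlds, all formulas are
still evaluated by $\cC$. An impossible-worlds structure is
\emph{KD45$^-$} if $W' \ne \varnothing$.

The axiom $\mi{Prob}$ consists of the Boolean combinations of
likelihood formulas that hold for every distribution on truth
assignments to $\Phi$. The axiom $\mi{Ineq}$ consists of those that
hold for all real values of the terms $\ell(\alpha)$. Finally,
$\mi{Bound}$ is $0 \le \ell(\alpha) \le 1$, and $\KL$ is
$K\alpha \rimp \ell(\alpha)>0$.

\begin{proposition}
The formula $Kp \rimp \ell(p)=1$ is valid in all probabilistic
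structures, but is provable in none of the five systems of HP's
Theorems~4.1 and~4.2.
\end{proposition}

\begin{proof}
Validity holds because $Kp$ makes $p$ true throughout $W'$. All five
systems are contained in
$\AX_\Ver^P=\{\mi{Prop},\mi{MP},\mi{Prob},\KL,\Ver\}$. Indeed, each of
their other axioms is a case of $\mi{Prob}$ or $\Ver$, or has the form
$(\bigwedge_k K\phi_k) \rimp \chi$ where
$\AX_\Ver^P \vdash (\bigwedge_k \phi_k) \rimp \chi$. Take an
assignment that makes $p$ and $Kp$ true, makes every other $K\psi$
false, and evaluates likelihood formulas by a distribution giving $p$
probability $1/2$. It satisfies every theorem of $\AX_\Ver^P$ and
falsifies the formula.
\end{proof}

For impossible worlds, we strengthen $\KL$ to
\begin{equation}\tag{$\KL^*$}
K\alpha \rimp \ell(\alpha)=1.
\end{equation}
Let $\AX_0=\{\mi{Prop},\mi{MP},\mi{Ineq},\mi{Bound},\KL^*\}$, and let
$\AX_2$ be $\AX_0$ with $\Ver$ added. Let $\AX_1$ be $\AX_0$ together
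with those theorems of $\AX_2$ that are Boolean combinations of
likelihood formulas and formulas $K\psi$.

\begin{theorem}
For the language $\LKQU$, the systems $\AX_0$, $\AX_1$, and $\AX_2$
are sound and complete for KD45$^-$, KD45, and S5 probabilistic
impossible-worlds structures, respectively.
\end{theorem}

\begin{proof}
The axioms of $\AX_0$ are clearly valid. The rest of soundness is as
in Theorem~\ref{thm:main}, since likelihood formulas also have
constant truth value on $W$.

Let $\phi$ be consistent in $\AX_0$ or $\AX_2$, and let $S$ be the set
of $\psi$ such that $K\psi$ or $\ell(\psi)$ occurs in $\phi$. Form
$\phi'$ by conjoining to $\phi$ the instances of $\mi{Bound}$ and
$\KL^*$ for propositional members of $S$ and, for $\AX_2$, the
instances of $\Ver$ for all members of $S$. Choose a consistent
conjunction of literals that tautologically implies $\phi'$ and has a
literal for each atom occurring in $\phi'$ at any depth. Let $v$
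satisfy this conjunction, and let
$F=\{\psi \in S \mid v \text{ satisfies } K\psi\}$. By $\mi{Ineq}$,
its likelihood literals have a real solution $\ell(\alpha)=x_\alpha$.
Then $0 \le x_\alpha \le 1$, and $x_\alpha=1$ for propositional
$\alpha \in F$.

As in HP's construction, we use a chain of impossible worlds. For
$t \in [0,1]$, let
\[
C_t = F \cup \{\alpha \in S \mid \alpha \text{ is propositional and }
t<x_\alpha\}.
\]
Take one impossible world for each distinct set $C_t$, with
probability equal to the length of the interval of values of $t$ that
give this set. Then $\alpha$ has probability $x_\alpha$, and
$\bigcap_t C_t = C_1 = F$. Let $W=\{u\}$, with $\pi(u)$ agreeing with
$v$ on $\Phi$. For $\AX_0$, leave $u$ out of $W'$; then $u$ and $v$
agree on every atom occurring in $\phi$. For $\AX_2$, put $u$ in $W'$
with probability $0$, and apply the induction of
Theorem~\ref{thm:main}(c). In both cases $u$ satisfies $\phi$.

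The case of $\AX_1$ follows from that of $\AX_2$ by adding a world, as
in Theorem~\ref{thm:main}(b), with the likelihood literals included in
$\kappa$.
\end{proof}

With awareness, what is known at one world can constrain the others.
For example, $K(p \lor Kq) \land \ell(p)<1$ entails $\ell(q)=1$. We
use the standard device of listing the formulas that are true
throughout $W'$. For a finite set $S$ of formulas and $T \subseteq S$,
let
\[
N_T = \bigwedge_{\psi \in S-T} \neg K\psi,
\qquad
G_T = N_T \land \bigwedge_{\psi \in T} \psi .
\]
In the following axiom, $\lambda$ is a conjunction of likelihood
literals and the $\alpha_T$ are propositional.
\begin{equation}\tag{$\mi{KA}$}
\begin{aligned}
&\lambda \rimp \bigvee_{T \subseteq S}
 \bigl(N_T \land \ell(\alpha_T)=1\bigr)\\
&\quad\text{if $(\lambda \land G_T) \rimp \alpha_T$ is a tautology for
each $T \subseteq S$.}
\end{aligned}
\end{equation}
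Let $\mi{KA}'$ be the same axiom with $G_T$ in place of $N_T$ in the
disjunction.

\begin{theorem}
For the language $\LKQU$, the system
$\{\mi{Prop},\mi{MP},\mi{Prob},\mi{KA}\}$ is sound and complete for
KD45 probabilistic awareness structures. With $\mi{KA}'$ in place of
$\mi{KA}$, it is sound and complete for S5 probabilistic awareness
structures.
\end{theorem}

\begin{proof}
For soundness, suppose that $\lambda$ holds, and let $T$ consist of
the members of $S$ true throughout $W'$. Then $N_T$ holds throughout
$W$, while $G_T$ and hence $\alpha_T$ hold throughout $W'$. This gives
$\mi{KA}$, and gives $\mi{KA}'$ when $W=W'$.

For completeness, let $\phi$ be consistent, and let $S$ be the set of
$\psi$ such that $K\psi$ is a subformula of $\phi$. Choose $\lambda$,
with one literal for each likelihood subformula of $\phi$, so that
$\phi \land \lambda$ is consistent. Let $X_T$ be the set of truth
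assignments to the primitive propositions of $\phi$ that extend to an
assignment satisfying $\lambda \land G_T$. Let $\alpha_T$ be a
propositional formula describing $X_T$. By $\mi{KA}$, the formula
$\phi \land \lambda \land N_T \land \ell(\alpha_T)=1$ is consistent
for some $T$. Let $v$ be an assignment satisfying it. By $\mi{Prob}$,
some distribution on $X_T$ makes $\lambda$ true.

Let $W'$ contain, for each member of $X_T$, one extension satisfying
$\lambda \land G_T$, and transfer the distribution to $W'$. Let
$W=W' \cup \{v\}$. In the S5 case, $\mi{KA}'$ lets us assume that $v$
satisfies $G_T$, and we add $v$ to $W'$, with probability $0$ if it is
new. For $u \in W$, let $\pi(u)$ be the restriction of $u$ to $\Phi$,
and let $\cA(u)=\{\psi \mid u \text{ satisfies } K\psi\}$.

By induction, a subformula of $\phi$ is true at the world $u$ iff the
assignment $u$ satisfies it. Likelihood formulas are decided by
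$\lambda$ on both sides. If the assignment $u$ falsifies $K\psi$, then
$\psi \notin \cA(u)$. If it satisfies $K\psi$, then $\psi \in \cA(u)$,
and $\psi \in T$ by $N_T$; so $\psi$ is true throughout $W'$, by $G_T$
and the induction hypothesis. Hence $\phi$ is true at $v$.
\end{proof}

\section{Conclusion}

The side conditions of $\DC$ and $\KC^*$ refer to provability in
$\AX_\Ver$, and this is all that the KD45 completeness proofs need.
When the axiom does not refute a conjunction of literals, the S5 case
supplies the worlds that the agent entertains, and only the actual
world remains to be added. The approaches differ at that last step: an
awareness structure lets us choose what is known at the new world,
whereas an impossible-worlds structure has already fixed it.

\begin{thebibliography}{9}

\bibitem[Artemov(2017)]{Art}
Artemov, S. (2017). Epistemic modeling with justifications.
arXiv:1703.07028.

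\bibitem[Fagin and Halpern(1988)]{FH}
Fagin, R. and J.~Y. Halpern (1988). Belief, awareness, and limited
reasoning. \emph{Artificial Intelligence} 34, 39--76.

\bibitem[Fagin et~al.(1990)]{FHM}
Fagin, R., J.~Y. Halpern, and N. Megiddo (1990). A logic for reasoning
about probabilities. \emph{Information and Computation} 87, 78--128.

\bibitem[Fagin et~al.(1995)]{FHMV}
Fagin, R., J.~Y. Halpern, Y. Moses, and M.~Y. Vardi (1995).
\emph{Reasoning About Knowledge}. MIT Press.

\bibitem[Halpern and Pucella(2007)]{HP}
Halpern, J.~Y. and R. Pucella (2007). Dealing with logical
omniscience: Expressiveness and pragmatics. arXiv:cs/0702011. Journal
version: \emph{Artificial Intelligence} 175 (2011), 220--235.

\bibitem[Mkrtychev(1997)]{Mkr}
Mkrtychev, A. (1997). Models for the logic of proofs. In \emph{Logical
Foundations of Computer Science}, LNCS 1234, pp.~266--275. Springer.

\bibitem[Rantala(1982)]{Rant}
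Rantala, V. (1982). Impossible worlds semantics and logical
omniscience. \emph{Acta Philosophica Fennica} 35, 106--115.

\bibitem[Wansing(1990)]{Wansing}
Wansing, H. (1990). A general possible worlds framework for reasoning
about knowledge and belief. \emph{Studia Logica} 49, 523--539.

\end{thebibliography}

\end{document}
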